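\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\title{\bf Indefinite reaction-diffusion problems in unbounded habitats: critical exponents for persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A basic question about a heterogeneous habitat is whether a small population introduced in it survives. We study this question for $u_t=\Delta u+a(x)g(u)$ in $\R^N$, where $g$ behaves like $u^p(1-u)$ with $p>1$ and the weight $a$ is bounded, stationary, ergodic and may change sign. Small populations die out if the mean of $a$ is negative. If the mean is positive, all populations persist exactly when $p\le 1+2/N$. Our main result concerns zero mean: for every nonzero weight, all populations persist when $p\le 1+1/N$. This exponent is sharp for periodic weights. Under a moment condition we compute the critical exponent from the spectral measure of $a$. It equals $5/2$ for a random checkerboard on the line, and it can take any value between $1+1/N$ and $1+2/N$. In particular, a recessive allele is protected in a one-dimensional ergodic habitat if and only if its mean selection coefficient is non-negative. The same numbers are the Fujita exponents of $u_t=\Delta u+a(x)u^p$.
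\end{abstract}

\section{Introduction}\label{sec-1}

The frequency $u=u(t,x)\in[0,1]$ of an allele subject to migration and to spatially varying selection is classically described by the equation
\begin{equation}\label{eq}
u_t=\Delta u+a(x)g(u)
\end{equation}
(cf.~\cite{Fl,LN}). The weight $a$ is \emph{indefinite}: it is positive where the environment favors the allele and negative where it is hostile. The function $g\in C^1([0,1])$ satisfies
\[
g(0)=g(1)=0,\qquad g>0\ \text{ in } \mathopen]0,1\mathclose[. \tag{$g_*$}
\]
We consider the degenerate case $g'(0)=0$, which corresponds to a recessive allele or, in ecology, to a weak Allee effect. More precisely, we assume that, for some $p>1$,
\[
\lim_{s\to0^+}\frac{g'(s)}{s^{p-1}}\in\mathopen]0,+\infty\mathclose[,\qquad g^{1/p}\text{ is concave near }0. \tag{$g_p$}
\]
The model example is $g(s)=s^p(1-s)$, and $p=2$ is the case of complete dominance.

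Much work has gone into counting the steady states of \eqref{eq}, with the aim of understanding persistence and extinction. For the weight $\lambda w^+-\mu w^-$ on an interval, with two positive humps and large parameters, Feltrin and Sovrano \cite{FS} found eight positive solutions and conjectured that $m$ humps give $3^m-1$. Boscaggin, Feltrin and Sovrano \cite{BFS} proved this conjecture and obtained chaotic families of steady states in periodic habitats on the whole line. Such results do not tell whether a \emph{small} population survives. Neither does the linearization at $u=0$, which is the heat equation. The answer is known in the following two situations. The first one is treated in \cite{LNS}.

\begin{theorem}[Lou, Ni and Su]\label{th-LNS}
Consider \eqref{eq} in a smooth bounded domain with Neumann conditions, a regular sign-changing weight and $g(s)=s^2(1-s)$. Then $u\equiv0$ is stable if $\int a<0$ and unstable if $\int a\ge0$.
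\end{theorem}

In an unbounded habitat diffusion dilutes the population, and the dimension matters \cite{AW,Fu,Ha,KST}.

\begin{theorem}[Fujita; Hayakawa; Kobayashi, Sirao and Tanaka; Aronson and Weinberger]\label{th-AW}
Consider \eqref{eq} in $\R^N$ with $a\equiv1$ and $g(s)=s^p(1-s)$. If $p\le1+2/N$, all nonzero solutions tend to $1$ locally uniformly. If $p>1+2/N$, some positive solutions tend to $0$.
\end{theorem}

The critical exponent for non-negative weights was studied by Pinsky \cite{Pi}. For indefinite weights there are Liouville theorems and blow-up estimates \cite{Fo,PQ}, and coefficients oscillating in time are considered in \cite{CEZ}. To our knowledge, the critical exponent has not been determined for sign-changing periodic or random weights, not even for $\sin(\pi x)$, the weight used in the simulations of \cite{FS}. Here we address this problem.

We study \eqref{eq} in $\R^N$ under the following hypothesis, which covers periodic, almost periodic and random habitats.
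\begin{itemize}
\item[$(a_*)$] \emph{$a(x)=a(x,\omega)=\mathsf a(\tau_x\omega)$, where $(\tau_x)_{x\in\R^N}$ is a jointly measurable, measure-preserving, ergodic action on a probability space $(\Omega,\Pb)$, and $\mathsf a\in L^\infty(\Omega)\setminus\{0\}$.}
\end{itemize}
We set $\bar a:=\E[\mathsf a]$. Initial data $u_0$ are continuous, with values in $[0,1]$. For a given realization of the weight we consider two mutually exclusive properties.
\begin{itemize}
\item[(P)] \emph{Persistence.} For every $u_0\not\equiv0$ there is a steady state $U\colon\R^N\to\mathopen]0,1]$ such that $\liminf_{t\to\infty}u(t,\cdot)\ge U$ locally uniformly.
\item[(E)] \emph{Extinction of small populations.} There is a continuous function $\bar u_0>0$ such that $u(t,\cdot)\to0$ uniformly whenever $u_0\le\bar u_0$.
\end{itemize}
In the language of genetics, (P) says that the allele is protected. Our main result requires no mixing assumption and no rate in the ergodic theorem.

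\begin{theorem}\label{th-main}
Assume $(g_*)$, $(g_p)$ and $(a_*)$. Almost surely, the following statements are true.
\begin{itemize}
\item[(i)] If $\bar a<0$, then {\rm(E)} holds, whatever $p>1$ is.
\item[(ii)] If $\bar a>0$, then {\rm(P)} holds for $p\le1+2/N$ and {\rm(E)} holds for $p>1+2/N$.
\item[(iii)] If $\bar a=0$, then {\rm(P)} holds for $p\le1+1/N$ and {\rm(E)} holds for $p>1+2/N$.
\end{itemize}
\end{theorem}

For $N=1$ and $p=2$, which is the endpoint case of (iii), the criterion of Theorem~\ref{th-LNS} therefore extends to every ergodic habitat.

Both exponents in (iii) are optimal. Between them, the outcome depends on the fluctuations of $a$ at large scales. Let $P_t$ be the heat semigroup and let $\nu$ be the spectral measure of $a$, so that $\E[a(x)a(0)]=\int e^{ik\cdot x}\,d\nu(k)$. We define
\[
I(s):=\int|k|^{-2s}\,d\nu(k),\qquad \beta:=\sup\{s\ge0\colon I(s)<\infty\},
\]
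and we introduce a moment condition, which is verified for several examples in Section~\ref{sec-3}.
\begin{itemize}
\item[$(a_{**})$] \emph{For every $n\ge2$ there is $C_n$ such that $\|X\|_{L^n(\Omega)}\le C_n\|X\|_{L^2(\Omega)}$ for all $X=\int P_ta(0)\,dm(t)$, with $m$ a finite positive measure on $[1,\infty\mathclose[$.}
\end{itemize}

\begin{theorem}\label{th-exp}
Assume $(g_*)$, $(g_p)$, $(a_*)$, $(a_{**})$ and $\bar a=0$. Let
\[
p_*:=1+\frac{\max\{1,\,2-\beta\}}{N}.
\]
Almost surely, {\rm(P)} holds if $p<p_*$ and {\rm(E)} holds if $p>p_*$. If $\beta\ge1$ or $I(\beta)=\infty$, then {\rm(P)} holds also for $p=p_*$.
\end{theorem}

For periodic weights the classification is complete, and the steady state in (P) can be chosen independently of the initial datum.

\begin{theorem}\label{th-per}
Assume $(g_*)$ and $(g_p)$, and let $a\in L^\infty(\R^N)\setminus\{0\}$ be periodic. Suppose that either $\bar a>0$ and $p\le1+2/N$, or $\bar a=0$ and $p\le1+1/N$. Then there is a minimal positive steady state $U_*$ in $\R^N$. It is periodic, {\rm(P)} holds with $U=U_*$, and $u(t,\cdot)\to U_*$ locally uniformly whenever $0\not\equiv u_0\le U_*$. In all other cases {\rm(E)} holds.
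\end{theorem}

\begin{corollary}\label{cor}
For $u_t=\Delta u+a(x)u^p$, the conditions giving {\rm(P)} in Theorems~\ref{th-main}--\ref{th-per} imply that every solution with bounded $u_0\ge0$, $u_0\not\equiv0$, blows up in finite time. The conditions giving {\rm(E)} imply that global positive solutions exist.
\end{corollary}

The exponent $1+1/N$ has a simple formal explanation. For a periodic weight of zero mean, homogenization turns $a(x)g(u)$ into a positive multiple of $g(u)g'(u)\sim u^{2p-1}$ (cf.~Allaire and Piatnitski \cite{AP}), and $2p-1=1+2/N$ means $p=1+1/N$. For a general ergodic weight this computation is not available: correctors need not exist, and the fluctuations of the averages of $a$ may dominate the effective term.

We proceed differently. Dividing the equation by $g(u)$, a familiar device for indefinite problems \cite{BPT}, we show that the failure of (P) makes certain averages of $a$ negative at all large scales, in a way that is stable under perturbation of the averaging kernel. We then write a constant as a stationary superposition of perturbed kernels and deduce that $\bar a<0$. This last step borrows the idea of a Lipschitz random length scale from stochastic homogenization \cite{GNO} and uses the mass transport principle \cite{BLPS}.

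Section~\ref{sec-2} contains this argument and the proofs of the theorems. Section~\ref{sec-3} presents examples and an open problem. Auxiliary lemmas are proved in the Appendix.

\section{Persistence and extinction}\label{sec-2}

Since $a$ is only bounded, solutions are understood in the strong sense: for $t>0$ they belong to $W^{2,1}_{r,\rm loc}$ for every $r<\infty$. The comparison principle holds, and nonzero solutions are positive for $t>0$. We write $\Gamma(t,x):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and
\[
q:=\frac p{p-1},\qquad G(s):=\int_0^sg(r)\,dr,\qquad H(s):=\int_s^\eta\frac{dr}{g(r)}.
\]
By Lemma~\ref{lem-g}, we can fix $\eta\in\mathopen]0,1\mathclose[$ and $C_g>0$ such that
\begin{equation}\label{gH}
g'(s)\bigl(H(s)+C_g\bigr)\ge q\quad\text{for }0<s\le\eta.
\end{equation}
The letters $c$ and $C$ denote positive constants which may change from line to line. We shall use the identity
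\begin{equation}\label{Gp}
\Gamma(t,x)^p=c\,t^{-N(p-1)/2}\,\Gamma(t/p,x).
\end{equation}

\begin{remark}\label{rem-erg}
We use the ergodic theorem in the following form \cite[Ch.~7]{JKO}. If $b$ is a bounded stationary field, then almost surely $b(L\,\cdot)\to\E[b(0)]$ weakly-$*$ in $L^\infty(\R^N)$ as $L\to\infty$. The convergence is uniform on compact sets of test functions in $L^1$, and it then holds for all translates of $b$ as well. In particular, if $\Pb(\Omega')>0$, then for almost every $\omega$ some translate $\tau_y\omega$ belongs to $\Omega'$.
\end{remark}

\subsection{Analysis of non-persistent solutions}

If $u$ solves $u_t=\Delta u+au^p$, then $V=u^{1-p}/(p-1)$ solves $a=-V_t+\Delta V-q|\nabla V|^2/V$. We need a weak form of this relation. We say that $a\in L^\infty(\R^N)$ has property $(\mathcal V_p)$ if there are $C_0\ge0$ and a positive function $V$ on $[1,\infty\mathclose[\times\R^N$, with $V,\nabla V$ continuous and $V_t\in L^1_{\rm loc}$, such that
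\begin{equation}\label{V1}
V(1,x)\le C\,e^{(p-1)|x|^2/4+C|x|}
\end{equation}
and, for a.e.~$t>1$ and every compactly supported Lipschitz function $\psi\ge0$,
\begin{equation}\label{V2}
\int a\psi\le-\int\Bigl(V_t\psi+\nabla V\cdot\nabla\psi+q\frac{|\nabla V|^2}{V}\psi\Bigr)+C_0\int_{\{\psi>0\}}\frac{|\nabla\psi|^2}{\psi}.
\end{equation}
This property is preserved when $a$ is translated and when $p$ is increased.

\begin{proposition}\label{prop-V}
If {\rm(P)} fails for $a\in L^\infty(\R^N)$, then $a$ has property $(\mathcal V_p)$.
\end{proposition}

\begin{proof}
Let $u$ be a nonzero solution violating (P). By Lemma~\ref{lem-J}, for every $t>0$,
\begin{equation}\label{Jpos}
\int aG(w)\le\frac12\int|\nabla w|^2\quad\text{if $w\in H^1$ has compact support and }0\le w\le u(t,\cdot).
\end{equation}
We set
\[
c_0:=\int_0^\eta g(r)(\eta-r)\,dr,\qquad j(s):=\frac1{c_0}\int_0^sg(r)(\eta-r)^+\,dr,
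\]
and we split $\psi=\psi j(u)+\psi(1-j(u))$.

\smallskip\noindent\textit{Step 1. Large values of $u$.}
For $\sigma>0$ let $z_\sigma:=(\eta-\sigma/\psi)^+$, with $z_\sigma=0$ where $\psi=0$, and let $w_\sigma:=\min\{u,z_\sigma\}$. For $r>0$ the set $\{\sigma>0\colon z_\sigma>r\}$ has length $\psi(\eta-r)^+$. Hence
\[
\int_0^\infty G(w_\sigma)\,d\sigma=c_0\psi j(u),\qquad
\int_0^\infty|\nabla w_\sigma|^2\,d\sigma\le\psi(\eta-u)^+|\nabla u|^2+\frac{\eta^3}3\frac{|\nabla\psi|^2}\psi.
\]
Applying \eqref{Jpos} to $w_\sigma$ and integrating in $\sigma$, we find, with $C_0:=\eta^3/(6c_0)$,
\begin{equation}\label{large}
\int a\psi j(u)\le\frac1{2c_0}\int\psi(\eta-u)^+|\nabla u|^2+C_0\int\frac{|\nabla\psi|^2}\psi.
\end{equation}

\smallskip\noindent\textit{Step 2. Small values of $u$.}
Let $V:=F(u)$, where
\[
F(s):=M+\int_{\min\{s,\eta\}}^\eta\frac{1-j(r)}{g(r)}\,dr.
\]
Since $j/g$ is bounded on $\mathopen]0,\eta]$, we can fix $M>0$ so that $F\ge H+C_g$ there. The function $F$ is of class $C^2$, and \eqref{eq} gives
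\[
\int a\psi(1-j(u))=-\int\bigl(V_t\psi+\nabla V\cdot\nabla\psi+F''(u)|\nabla u|^2\psi\bigr).
\]
We add this identity to \eqref{large}. For $s\le\eta$, by \eqref{gH},
\[
F''-\frac{\eta-s}{2c_0}=\frac{\eta-s}{2c_0}+\frac{(1-j)g'}{g^2}\ge g'\,(F')^2\ge q\frac{(F')^2}F,
\]
while $F$ is constant for $s\ge\eta$. This proves \eqref{V2}. Finally, \eqref{V1} follows from $F(s)\le Cs^{1-p}$ and $u(1,x)\ge cP_1u_0(x)\ge c\,e^{-|x|^2/4-C|x|}$.
\end{proof}

We now test \eqref{V2} with powers of the truncated heat kernels
\[
h_L(t,x):=\bigl(\Gamma(t,x)-L^{-N-2}t\bigr)^+=L^{-N}h_1(t/L^2,x/L),
\]
which have bounded support in space-time.

\begin{proposition}\label{prop-ent}
Let $a$ have property $(\mathcal V_p)$ and set
\[
D_L:=\iint_{\{t>1,\,h_L>0\}}\Bigl(q\frac{h_L^p}V\Bigl|\nabla V+(p-1)V\frac{\nabla h_L}{h_L}\Bigr|^2+pL^{-N-2}Vh_L^{p-1}\Bigr).
\]
There is $C_1$ such that, for all $L>0$ and $T>1$,
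\begin{equation}\label{ent}
\int_1^\infty\!\!\int ah_L^p+D_L\le C_1,\qquad\int_1^T\!\!\int a\Gamma^p\le C_1.
\end{equation}
\end{proposition}

\begin{proof}
Let $h=h_L$. If the set $\{h(t,\cdot)>0\}$ is not empty, it is a ball in which $h_t=\Delta h-L^{-N-2}$ and on whose boundary $\nabla\Gamma\ne0$. Thus $h^{p-2}|\nabla h|^2$ is integrable on it, and
\[
\int V(h^p)_t=-\int\bigl(ph^{p-1}\nabla h\cdot\nabla V+p(p-1)Vh^{p-2}|\nabla h|^2+pL^{-N-2}Vh^{p-1}\bigr).
\]
The same computation with $1$ in place of $V$ gives $\int|\nabla h^p|^2/h^p\le-q\frac d{dt}\int h^p$. We take $\psi=h^p$ in \eqref{V2} and complete the square, using $q(p-1)=p$. The result is
\[
\int ah^p+\frac d{dt}\int(V+qC_0)h^p+\int\Bigl(q\frac{h^p}V\Bigl|\nabla V+(p-1)V\frac{\nabla h}h\Bigr|^2+pL^{-N-2}Vh^{p-1}\Bigr)\le0.
\]
By \eqref{V1}, $C_1:=\int(V(1,\cdot)+qC_0)\Gamma(1,\cdot)^p$ is finite. Integrating over $[1,\infty\mathclose[$ gives the first inequality. Integrating over $[1,T]$ and letting $L\to\infty$ gives the second one.
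\end{proof}

In the rest of this subsection $p=1+1/N$, so that $q=N+1$. We fix $\rho>0$ so small that $h_1>0$ on the closure of $Q:=\mathopen]\rho^2,2\rho^2\mathclose[\times B_\rho$, and we define
\[
K(x):=\int_0^\infty h_1(t,x)^p\,dt.
\]
This kernel has bounded support and is integrable by \eqref{Gp}. For $\delta>0$ we set
\[
\Phi_\delta(L,\omega):=\sup\Bigl\{\int a(Lx,\omega)\bigl(K(x)+\xi(x)^2\bigr)dx\colon\xi\in W^{1,q}_0(B_\rho),\ \|\nabla\xi\|_q\le\delta\Bigr\}.
\]
This function is measurable in $\omega$. It is continuous in $L$, because the functions $\xi^2$ form a compact subset of $L^1$.

\begin{proposition}\label{prop-neg}
There is $\delta=\delta(N)>0$ such that the following holds. Assume $(a_*)$ and $\bar a=0$. For almost every $\omega$, if $a(\cdot,\omega)$ has property $(\mathcal V_{1+1/N})$, then
\[
\lim_{L\to\infty}L\,\Phi_\delta(L,\tau_y\omega)=-\infty\quad\text{for every }y\in\R^N.
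\]
\end{proposition}

\begin{proof}
Since $\mathsf a\ne0$, there is an even mollifier $\kappa$ with $m_0:=\E[(\kappa*a)(0)^2]>0$. The field $\varphi:=\kappa*\kappa*a$ is bounded together with its gradient, and $\E[a(0)\varphi(0)]=m_0$. We consider $\omega$ such that $a(L\,\cdot)\to0$ and $(a\varphi)(L\,\cdot)\to m_0$ weakly-$*$. These conditions and $(\mathcal V_p)$ are translation invariant, so we may take $y=0$.

\smallskip\noindent\textit{Step 1. Rescaling.}
For $L>1/\rho$ let $V_L(t,x):=L^{-1}V(L^2t,Lx)$. Since $Np=N+1$, all powers of $L$ cancel when $D_L$ is written in terms of $V_L$ and $h_1$. Therefore
\begin{equation}\label{DY}
\iint_Q\Bigl(V_L+\frac{|\nabla V_L|^2}{V_L}\Bigr)\le C(N)D_L.
\end{equation}
Moreover, $\int_0^\infty h_L^p\,dt=L^{1-N}K(\cdot/L)$ and $\int_0^1\!\int\Gamma^p<\infty$. Hence \eqref{ent} gives
\begin{equation}\label{aK}
L\int a(Lx)K(x)\,dx\le C_2-D_L,
\end{equation}
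with $C_2$ independent of $L$. Finally, if $\psi\ge0$ is smooth and compactly supported in $Q$, then \eqref{V2} gives
\begin{equation}\label{resc}
L\iint a(Lx)\psi\le\iint\bigl(V_L\psi_t-\nabla V_L\cdot\nabla\psi\bigr)+\frac{C_0}L\iint\frac{|\nabla\psi|^2}\psi.
\end{equation}

\smallskip\noindent\textit{Step 2. Divergence of $D_L$.}
Suppose that $D_L$ is bounded along a sequence $L\to\infty$. By \eqref{DY}, $V_L$ and $\nabla V_L$ are then bounded in $L^1(Q)$. Let $b(t,x):=(p-1)x/(2t)$. Fatou's lemma shows that
\[
\int_1^\infty\!\!\int\frac{\Gamma^p}V|\nabla V-bV|^2<\infty.
\]
The tails of this integral tend to zero, so $\iint_Q|\nabla V_L-bV_L|^2/V_L\to0$. Consequently $\nabla V_L-bV_L\to0$ in $L^1(Q)$. Let $\zeta\in C_c^\infty(Q)$ with $\iint\zeta^2=1$. An integration by parts yields
\[
\iint\zeta^2\nabla V_L\cdot(\nabla\varphi)(Lx)=o(1)-\frac1L\iint\operatorname{div}(\zeta^2V_Lb)\,\varphi(Lx)=o(1).
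\]
In \eqref{resc} we take $\psi=\zeta^2(1+\theta\varphi(Lx))$, with $0<\theta\le1/(2\|\varphi\|_\infty)$, so that $|\nabla\psi|^2/\psi\le C(1+\theta^2L^2)$. Dividing by $L$ and passing to the limit, we obtain $\theta m_0\le C\theta^2$. This is false for small $\theta$. Hence $D_L\to\infty$.

\smallskip\noindent\textit{Step 3. Perturbation of the kernel.}
The space $H^1(B_\rho)$ embeds in $L^r(B_\rho)$ for $1/r=1/p-1/2$ (here $r=\infty$ if $N=1$). By H\"older's inequality,
\[
\|\nabla V_L(t)\|_{L^p(B_\rho)}\le2\bigl\|\sqrt{V_L}\bigr\|_r\bigl\|\nabla\sqrt{V_L}\bigr\|_2\le C(N)\int_{B_\rho}\Bigl(V_L+\frac{|\nabla V_L|^2}{V_L}\Bigr).
\]
In \eqref{resc} we take $\psi=\vartheta(t)\xi(x)^2$, where $\vartheta\ge0$ is a fixed test function with integral $1$ and $\xi\in C_c^\infty(B_\rho)$. Since $q>N$, we have $\|\xi\|_\infty\le C(N)\|\nabla\xi\|_q$. By \eqref{DY},
\[
L\int a(Lx)\xi^2\,dx\le C_3\Bigl(D_L+\frac{C_0}L\Bigr)\|\nabla\xi\|_q^2,\qquad C_3=C_3(N).
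\]
This extends by density to $W_0^{1,q}(B_\rho)$. We choose $\delta$ with $C_3\delta^2=1/2$. Then \eqref{aK} gives $L\Phi_\delta(L,\omega)\le C-D_L/2$, and Step~2 concludes the proof.
\end{proof}

The next statement does not involve the equation.

\begin{proposition}\label{prop-erg}
Assume $(a_*)$ and let $\delta>0$. Suppose that, almost surely, $\Phi_\delta(L,\omega)<0$ for all sufficiently large $L$. Then $\bar a<0$.
\end{proposition}

\begin{proof}
Fix $\zeta\in C_c^\infty(B_\rho)$ with $\int\zeta^2=1$, and let $R_1$ be the radius given by Lemma~\ref{lem-K}. The number $\varepsilon\in\mathopen]0,1\mathclose[$ will be chosen in Step~2.

\smallskip\noindent\textit{Step 1. A random length scale.}
For $\ell$ large, the event $\Omega_\ell:=\{\Phi_\delta(L,\cdot)<0\text{ for all }L\ge\ell\}$ has probability greater than $1-\varepsilon$. We set $\mathcal G:=\{y\colon\tau_y\omega\in\Omega_\ell\}$ and
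\[
r(z):=\sup\Bigl(\{\ell\}\cup\bigl\{s>0\colon|B_{R_1s}(z)\setminus\mathcal G|>\varepsilon|B_{R_1s}|\bigr\}\Bigr).
\]
By Remark~\ref{rem-erg}, the density of $\mathcal G$ in $B_{R_1s}(z)$ tends to $\Pb(\Omega_\ell)$ as $s\to\infty$, uniformly for $|z|\le2s/\varepsilon$. Thus $r(z)\le C(\omega)+\varepsilon|z|/2$ on an invariant set of full measure. There, the function
\[
\Lambda(y):=\sup_z\bigl(r(z)-\varepsilon|z-y|\bigr)
\]
is finite, stationary and $\varepsilon$-Lipschitz. It is measurable in $\omega$, since $r$ is lower semicontinuous in $z$. From $\Lambda\ge r$ we get, for all $y$,
\begin{equation}\label{dens}
\Lambda(y)\ge\ell,\qquad|B_{R_1\Lambda(y)}(y)\setminus\mathcal G|\le\varepsilon|B_{R_1\Lambda(y)}|.
\end{equation}

\smallskip\noindent\textit{Step 2. Decomposition of a constant.}
Let $\bar K:=\int K$ and
\begin{equation}\label{SS}
S(x):=\int_{\mathcal G}K\Bigl(\frac{x-y}{\Lambda(y)}\Bigr)\frac{dy}{\Lambda(y)^N},\qquad
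S_0(x):=\int_{\mathcal G}\zeta^2\Bigl(\frac{x-y}{\Lambda(y)}\Bigr)\frac{dy}{\Lambda(y)^N}.
\end{equation}
By \eqref{dens}, Lemma~\ref{lem-K} applies after a translation and a dilation. It shows that $S(y+\Lambda(y)\,\cdot)\to\bar K$ and $S_0(y+\Lambda(y)\,\cdot)\to1$ in $W^{1,q}(B_\rho)\subset C(\overline{B_\rho})$ as $\varepsilon\to0$, uniformly in $y$ and $\omega$. Let $\theta:=\delta/(2\|\nabla\zeta\|_q)$ and
\[
\Theta:=\Bigl(\frac{\bar K+\theta^2-S}{S_0}\Bigr)^{1/2},\qquad\xi_y(x):=\zeta(x)\,\Theta(y+\Lambda(y)x).
\]
For small $\varepsilon$ the function $\Theta$ is well defined in $\R^N$, and $\xi_y\to\theta\zeta$ in $W^{1,q}_0(B_\rho)$, uniformly in $y$ and $\omega$. We fix $\varepsilon$ so that $\|\nabla\xi_y\|_q\le\delta$ for all $y$, and we define
\[
\Pi(y,x):=\mathbf 1_{\mathcal G}(y)\,\Lambda(y)^{-N}\,(K+\xi_y^2)\Bigl(\frac{x-y}{\Lambda(y)}\Bigr)\ge0.
\]
By construction, $\int\Pi(y,x)\,dy=S(x)+\Theta(x)^2S_0(x)=\bar K+\theta^2$ for every $x$.

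\smallskip\noindent\textit{Step 3. Conclusion.}
The construction commutes with translations, so $\E[a(x)\Pi(0,x)]=\E[a(0)\Pi(-x,0)]$. Integrating in $x$, we get
\[
\E\int a(x)\Pi(0,x)\,dx=(\bar K+\theta^2)\,\bar a.
\]
The integral on the left vanishes outside $\Omega_\ell$. On $\Omega_\ell$ it is at most $\Phi_\delta(\Lambda(0),\omega)<0$. Hence $\bar a<0$.
\end{proof}

\subsection{Proofs of the main results}

We use the notation
\begin{equation}\label{chi}
R:=(1+t+|x|^2)^{1/2},\qquad\chi(t,\cdot):=\int_0^tP_sa\,ds,\qquad Z:=|\chi|+\sqrt{1+t}\,|\nabla\chi|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Every bounded weight satisfies $Z\le CR^2$. By Lemma~\ref{lem-sup}(ii), (E) holds whenever $p>1+2/N$. For the remaining assertions we distinguish three cases.

\smallskip\noindent\textit{Case 1. Negative mean.} This is Lemma~\ref{lem-sup}(i).

\smallskip\noindent\textit{Case 2. Positive mean.} Almost surely $P_ta(0)\to\bar a>0$. If $p\le1+2/N$, then $\int_1^T\!\int a\Gamma^p\to\infty$ by \eqref{Gp}. So $(\mathcal V_p)$ fails by Proposition~\ref{prop-ent}, and (P) holds by Proposition~\ref{prop-V}.

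\smallskip\noindent\textit{Case 3. Zero mean.} Let $\delta$ be as in Proposition~\ref{prop-neg}. By Proposition~\ref{prop-erg}, the event that $\Phi_\delta(L,\cdot)\ge0$ for some arbitrarily large values of $L$ has positive probability. By Remark~\ref{rem-erg}, almost every $\omega$ has a translate in this event. Proposition~\ref{prop-neg} then shows that $(\mathcal V_{1+1/N})$ fails almost surely. Hence $(\mathcal V_p)$ fails for all $p\le1+1/N$, and Proposition~\ref{prop-V} gives (P).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-exp}]
Here $\|\cdot\|_n$ is the norm of $L^n(\Omega)$.

\smallskip\noindent\textit{Step 1. Persistence.}
The range $p\le1+1/N$ is covered by Theorem~\ref{th-main}. In the other cases where (P) is claimed, $s:=2-N(p-1)$ is positive and $I(s)=\infty$. Let
\[
X_T:=\int_1^Tt^{s/2-1}P_ta(0)\,dt,\qquad\text{so that}\qquad\|X_T\|_2^2=\int\Bigl(\int_1^Tt^{s/2-1}e^{-t|k|^2}dt\Bigr)^2d\nu(k).
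\]
For $|k|\le1$ the inner integral increases to a limit not smaller than $c|k|^{-s}$. Hence $\|X_T\|_2\to\infty$.

By $(a_{**})$ with $n=4$ and H\"older's inequality, $\|X_T\|_1\ge c\|X_T\|_2$. Since $X_T$ is centered, $\E X_T^+\ge c\|X_T\|_2$. The Paley--Zygmund inequality then gives $\Pb(X_T\ge c\|X_T\|_2)\ge c$, with $c$ independent of $T$. Thus $\sup_TX_T=\infty$ with positive probability. By Remark~\ref{rem-erg} and \eqref{Gp}, almost surely some translate of $a$ violates the second inequality in \eqref{ent}. So $(\mathcal V_p)$ fails and (P) holds.

\smallskip\noindent\textit{Step 2. Extinction.}
Let $p>p_*$. By Theorem~\ref{th-main} we may assume $\beta>0$. We choose $s$ and $\gamma$ with $0<s<\min\{\beta,1\}$ and $2-s<\gamma<N(p-1)$. Then $\|P_ta(0)\|_2^2=\int e^{-2t|k|^2}d\nu\le CI(s)t^{-s}$. By $(a_{**})$, stationarity and the boundedness of $a$,
\[
\|P_ta(x)\|_n\le C_nt^{-s/2},\qquad\|\nabla P_ta(x)\|_n\le C_nt^{-(1+s)/2}\qquad(t>0).
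\]
The second bound follows from the first one and $\nabla P_ta=\nabla\Gamma(t/2,\cdot)*P_{t/2}a$. Hence $\|Z(t,x)\|_n\le C_nR^{2-s}$.

For $n$ large, Markov's inequality and the Borel--Cantelli lemma give $Z\le C(\omega)R^\gamma$ on $\mathbb N\times\mathbb Z^N$, almost surely. We also have $|D^iP_ta|\le Ct^{-i/2}$ for $i=0,1,2$. So, on a unit space-time cube, $\chi$ oscillates by at most $C\sqrt{1+t}$ and $\nabla\chi$ by at most $C\log(2+t)$. As $\gamma>1$, the bound $Z\le C(\omega)R^\gamma$ holds everywhere, and Lemma~\ref{lem-sup}(ii) gives (E).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-per}]
The translates of $a$ satisfy $(a_*)$ on a torus. Since (P) and (E) are translation invariant, Theorem~\ref{th-main} applies to $a$ itself. If $\bar a=0$, then $\chi$ and $\nabla\chi$ are bounded, so $Z\le CR$ and (E) holds for $p>1+1/N$ by Lemma~\ref{lem-sup}(ii). This proves the alternative between (P) and (E).

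When (P) holds, Lemma~\ref{lem-per} provides a constant $c>0$ lying below all positive steady states. The solution with $u_0\equiv c$ stays below all of them. Hence the steady state $U_*$ associated with this solution by (P) is minimal. By minimality it coincides with its lattice translates. The remaining assertions follow from (P) and comparison.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In the proofs above, (P) was always obtained by excluding $(\mathcal V_p)$. A global positive solution of $u_t=\Delta u+au^p$ would give $(\mathcal V_p)$, with $V=u^{1-p}/(p-1)$ and $C_0=0$. On the other hand, the supersolutions of Lemma~\ref{lem-sup} involve only the values of $g$ near $0$, so they serve for $g(s)=s^p$ as well.
\end{proof}

\section{Discussion: examples and future perspectives}\label{sec-3}

We first apply Theorem~\ref{th-exp} to a \emph{random checkerboard}. Assign independent, identically distributed, bounded, centered, non-constant values to the unit cubes of a uniformly shifted lattice. Then $\nu$ has a continuous density which is positive at $0$, so $\beta=N/2$ and $I(\beta)=\infty$.

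To check $(a_{**})$, write $X=\int af$ with $\hat f(k)=\int e^{-t|k|^2}dm(t)$. The Marcinkiewicz--Zygmund inequality gives $\|X\|_n\le C_n\|f\|_{L^2}$. Since $e^{|k|^2}\hat f(k)$ is radially non-increasing, any fixed ball centered at $0$ carries a fixed fraction of $\int\hat f^2$. Therefore $\|f\|_{L^2}\le C\|X\|_2$. We conclude that, almost surely, (P) holds for $p\le p_*$ and (E) holds for $p>p_*$, where
\[
p_*=\frac52\quad\text{if }N=1,\qquad p_*=1+\frac1N\quad\text{if }N\ge2.
\]
Thus disorder alone can protect a population. On the line, for $2<p\le5/2$, small populations die out if unit patches with $a=\pm1$ alternate, but all populations persist if the signs are chosen by tossing a fair coin.

Next, for $\beta\in[0,1]$, consider the \emph{almost periodic} weight
\[
a(x)=\sum_{i\ge1}i^{-2}e^{-\beta i}\cos(e^{-i}x_1+\omega_i),
\]
with independent uniform phases. The frequencies are rationally independent, so $(a_*)$ holds, and $(a_{**})$ follows again from the Marcinkiewicz--Zygmund inequality. Here $I(s)<\infty$ exactly for $s\le\beta$. Hence every number in $[1+1/N,1+2/N]$ is the critical exponent of some weight of zero mean.

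We now return to the model of \cite{FS}, with $g(s)=s^2(1-s)$ and $a=\lambda w^+-\mu w^-$, where $\lambda,\mu>0$ and $w$ is a sign-changing weight satisfying $(a_*)$. Let $\mu^\#:=\lambda\,\E[w^+(0)]/\E[w^-(0)]$. Our results give the following table, and (E) holds in all the complementary cases.
\begin{center}
\begin{tabular}{lll}
dimension & habitat & (P) holds\\ \hline
$N=1$ & any ergodic & if and only if $\mu\le\mu^\#$\\
$N=2$ & periodic or checkerboard & if and only if $\mu<\mu^\#$\\
$N\ge3$ & any ergodic & never
\end{tabular}
\end{center}
No largeness of the parameters is involved. For $w(x)=\sin(\pi x)$ on the line, the condition is $\mu\le\lambda$.

Stationarity cannot be replaced by the mere existence of a mean value. The weight $\cos x_1-(1+|x|)^{-1/2}$ has mean zero, yet it satisfies (E) for every $p>1$. Indeed, $V=M+\varepsilon R^{3/2}-\cos x_1$ satisfies \eqref{sup} below when $\varepsilon$ is small and $M$ is large.

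For general weights of zero mean, our theorems leave open the range $1+1/N<p\le1+2/N$. We expect that there is always a sharp threshold, although it may not be determined by $\nu$.

\begin{conjecture}
For every weight satisfying $(a_*)$ with $\bar a=0$ there is $p_*\in[1+1/N,1+2/N]$ such that, almost surely, (P) holds for $p<p_*$ and (E) holds for $p>p_*$.
\end{conjecture}

\appendix
\section{Appendix: technical lemmas}

\subsection{Subsolutions and supersolutions}

\begin{lemma}\label{lem-g}
For small $\eta>0$, we have $g'(s)H(s)\to q$ as $s\to0^+$, and \eqref{gH} holds for some $C_g$.
\end{lemma}

\begin{proof}
The limit follows from the first condition in $(g_p)$. Choose $\eta$ so that $f:=g^{1/p}$ is concave and $f'>0$ on $\mathopen]0,\eta]$. Then
\[
g'(s)H(s)\ge pf(s)^{p-1}\int_s^\eta f^{-p}f'=q-q\Bigl(\frac{f(s)}{f(\eta)}\Bigr)^{p-1},\qquad g'(s)\ge pf'(\eta)f(s)^{p-1}.
\]
These two inequalities give \eqref{gH}.
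\end{proof}

This is the only use of concavity. Without it, \eqref{gH} still holds with $p$ replaced by any larger exponent, so concavity is needed only for the endpoint cases of our theorems.

The next lemma is a form of the classical negative energy criterion.

\begin{lemma}\label{lem-J}
Let $J(w):=\int\bigl(\frac12|\nabla w|^2-aG(w)\bigr)$. If $J(w)<0$ for some compactly supported $w\in H^1$ with $0\le w\le u(t_0,\cdot)$, then $u$ satisfies the conclusion of {\rm(P)}.
\end{lemma}

\begin{proof}
Let $B$ be a ball containing the support of $w$, and let $W$ minimize $J$ on $\{v\in H_0^1(B)\colon0\le v\le u(t_0,\cdot)\}$. Then $W\not\equiv0$. We extend $W$ by zero outside $B$, and $G$ by zero to negative values. For $0\le\phi\in C_c^\infty(\R^N)$ and $\varepsilon>0$,
\[
J(W-\varepsilon\phi)\ge J((W-\varepsilon\phi)^+)\ge J(W).
\]
Thus $-\Delta W\le ag(W)$ weakly in $\R^N$. The solution $v$ with initial datum $W$ is therefore non-decreasing in time and converges locally uniformly to a positive steady state. By comparison, $u(t_0+t,\cdot)\ge v(t,\cdot)$.
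\end{proof}

\begin{lemma}\label{lem-sup}
Let $a\in L^\infty(\R^N)$. With the notation \eqref{chi}, each of the following conditions implies {\rm(E)}:
\begin{itemize}
\item[(i)] $a(L\,\cdot)$ converges weakly-$*$ to a constant $\bar a<0$ as $L\to\infty$;
\item[(ii)] $Z\le CR^\gamma$ for some $0<\gamma<N(p-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\bar u:=H^{-1}(V)$ we have
\[
\bar u_t-\Delta\bar u-ag(\bar u)=-g(\bar u)\bigl(V_t-\Delta V+g'(\bar u)|\nabla V|^2+a\bigr).
\]
By Lemma~\ref{lem-g} and comparison, it suffices to fix some $q_1>q$ and to find solutions of
\begin{equation}\label{sup}
V_t-\Delta V+q_1\frac{|\nabla V|^2}V+a\le0
\end{equation}
with $\inf V$ arbitrarily large and $\inf_xV(t,x)\to\infty$ as $t\to\infty$.

(i) Let $\tilde\chi:=\chi-\bar at$. The kernels $\int_0^t\Gamma(s,x-\cdot)\,ds$ with $t\le1$ and $|x|\le1$ form a compact subset of $W^{1,1}(\R^N)$. By scaling, $\tilde\chi=o(R^2)$ and $\nabla\tilde\chi=o(R)$ as $R\to\infty$. Set $W:=M+\varepsilon R^2$ and $V:=W-\tilde\chi$. Given $\varepsilon>0$, for $M$ large we have $V\ge W/2$ and $|\nabla V|^2\le(3\varepsilon R+C_\varepsilon)^2\le18\varepsilon W$. The left-hand side of \eqref{sup} is then at most $(1+36q_1)\varepsilon+\bar a$, which is negative for small $\varepsilon$.

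(ii) Choose $q<q_1<q_2$ such that $b:=1/(4(q_2-1))$ satisfies $4Nb>\gamma$. The function $W:=M(1+t)^{\gamma/2}e^{b|x|^2/(1+t)}$ solves
\[
W_t-\Delta W+q_2\frac{|\nabla W|^2}W=-\Bigl(2Nb-\frac\gamma2\Bigr)\frac W{1+t},
\]
and $Z\le CW/M$. For $V:=W-\chi$ and $M$ large, Young's inequality gives
\[
q_1\frac{|\nabla V|^2}V\le q_2\frac{|\nabla W|^2}W+C\frac{|\nabla\chi|^2}W\le q_2\frac{|\nabla W|^2}W+\frac C{M^2}\frac W{1+t}.
\]
Since $\chi_t-\Delta\chi=a$, inequality \eqref{sup} holds for all large $M$.
\end{proof}

\subsection{Analysis of the averaging kernel}

Here $p=1+1/N$ and $q=N+1$. Let $R_0\ge\rho$ be such that $K$ vanishes outside $B_{R_0}$, and set $R_1:=2(\rho+R_0)$.

\begin{lemma}\label{lem-K}
Let $\Lambda>0$ be $\varepsilon$-Lipschitz with $\Lambda(0)=1$, and let $|B_{R_1}\setminus\mathcal G|\le\varepsilon|B_{R_1}|$. Then the functions in \eqref{SS} satisfy $S\to\int K$ and $S_0\to1$ in $W^{1,q}(B_\rho)$ as $\varepsilon\to0$, uniformly with respect to $\Lambda$ and $\mathcal G$.
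\end{lemma}

\begin{proof}
Let $\varepsilon R_0\le1/2$ and $x\in B_\rho$. If $|x-y|\le R_0\Lambda(y)\le R_0(1+\varepsilon|y|)$, then $y\in B_{R_1}$. So only $B_{R_1}$ contributes to the integrals, and there $|\Lambda-1|\le\varepsilon R_1$. Since $\zeta$ is smooth, $S_0\to1$ in $C^1(\overline{B_\rho})$.

We turn to $S$. For $\sigma,\sigma'\ge0$ let $d:=((\Gamma-\sigma t)^+)^p-((\Gamma-\sigma't)^+)^p$. Since $0<p-1\le1$,
\begin{equation}\label{dd}
|d|\le p|\sigma-\sigma'|\,t\,\Gamma^{p-1},\qquad|\nabla d|\le p\bigl(|\sigma-\sigma'|\,t\bigr)^{p-1}|\nabla\Gamma|.
\end{equation}
The functions $\Gamma^{p-1}$ and $|\nabla\Gamma|$ are integrable on $\mathopen]0,1\mathclose[\times\R^N$. For $L$ close to $1$, $h_L$ vanishes when $t\ge1$, and $L^{-N}K(\cdot/L)=L^{-1}\int_0^1h_L^p\,dt$. Applying \eqref{dd} with $\sigma=\Lambda(y)^{-N-2}$ and $\sigma'=1$, we obtain
\[
\|S-K*f\|_{W^{1,\infty}(B_\rho)}\le C\varepsilon^{p-1},\qquad f:=\mathbf 1_{\mathcal G\cap B_{R_1}}/\Lambda.
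\]
Now $f\to\mathbf 1_{B_{R_1}}$ in $L^q$, and $K*\mathbf 1_{B_{R_1}}=\int K$ on $B_\rho$. It remains to show that convolution with $K$ is bounded from $L^q$ to $W^{1,q}$.

Let $K_0:=\int_0^\infty e^{-t}\Gamma^p\,dt$. By \eqref{dd} with $\sigma=1$ and $\sigma'=0$, and since $\|\nabla\Gamma^p(t,\cdot)\|_1=c/t$, the difference $K-K_0$ belongs to $W^{1,1}(\R^N)$. By \eqref{Gp}, $\widehat{K_0}(k)=c(1+|k|^2/p)^{-1/2}$. So $K_0$ is a rescaled Bessel kernel of order one, and convolution with it maps $L^q$ boundedly into $W^{1,q}$ by Calder\'on's theorem \cite[Ch.~V, Theorem~3]{St}.
\end{proof}

\subsection{Analysis of steady states in periodic habitats}

\begin{lemma}\label{lem-per}
Let $a\not\equiv0$ be bounded and periodic. Suppose that $\bar a>0$ and $N(p-1)\le2$, or that $\bar a=0$ and $N(p-1)\le1$. Then there is $c>0$ such that $U\ge c$ for every positive steady state $U$ in $\R^N$.
\end{lemma}

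\begin{proof}
Let $\chi_0\in C^1$ be a periodic solution of $-\Delta\chi_0=a-\bar a$. Set $V:=H(\min\{U,\eta\})$ and $z:=V+\chi_0$. In $\{U<\eta\}$ we have
\begin{equation}\label{zz}
\Delta z=\bar a+g'(U)|\nabla V|^2.
\end{equation}

\smallskip\noindent\textit{Step 1. Growth of $V$.}
Choose $1<q_2<q_1<q$ such that $\theta:=(N-2)^+/(q_2-1)<N(p-1)$. For $M$ large, Lemma~\ref{lem-g} and \eqref{zz} give
\[
\Delta z\ge\frac{q_1}z\bigl(|\nabla z|^2-2\nabla z\cdot\nabla\chi_0\bigr)\quad\text{in }\{z>M\}.
\]
Let $A:=\exp(2q_1\chi_0/\max\{z,M\})$. For $M$ large, independently of $U$, we have $1/2\le A\le2$ and
\[
\operatorname{div}(Az^{-q_2}\nabla z)\ge Az^{-q_2-1}\Bigl(q_1-q_2-\frac{2q_1\chi_0}z\Bigr)|\nabla z|^2\ge0\quad\text{in }\{z>M\}.
\]
Hence $v:=\max\{z,M\}^{1-q_2}$ is a positive weak supersolution of $-\operatorname{div}(A\nabla v)=0$ in $\R^N$. If $N\le2$, it is constant. If $N\ge3$, the Green function of this operator is comparable to $|x-y|^{2-N}$ \cite{LSW}. In both cases, for every $x_0$,
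\[
v(x)\ge c\,(1+|x-x_0|)^{-(N-2)^+}\inf_{B_1(x_0)}v.
\]
Together with Harnack's inequality for $U$, this yields $V(x)\le C(1+|x-x_0|)^\theta$. Here and below, the constants depend on $U$ only through a lower bound for $U(x_0)$.

\smallskip\noindent\textit{Step 2. Balls on which $U$ is small.}
Suppose that $U<\eta$ on $B_d(y)$, with $d\ge1$ and $|x_0-y|\le d$. On this ball $|z|\le Cd^\theta$ and $g'(U)\ge c/(1+V)\ge cd^{-\theta}$. Testing \eqref{zz} with a cut-off function gives
\[
\bar a+d^{-\theta-N}\int_{B_{d/2}(y)}|\nabla V|^2\le Cd^{\theta-2}.
\]
If $\bar a>0$, this bounds $d$, because $\theta<2$. If $\bar a=0$, we also use Caccioppoli's inequality for the subharmonic function $z$, which gives $\int_{B_{d/2}(y)}|\nabla z|^2\le Cd^{N+2\theta-2}$. Therefore
\[
d^{-N}\int_{B_{d/2}(y)}|\nabla\chi_0|^2\le Cd^{2\theta-2}.
\]
Again $d$ is bounded, because $\theta<1$ and $\chi_0$ is periodic and non-constant.

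Taking $y=x_0$, we see that $\{U\ge\eta\}$ is not empty. For arbitrary $y$ we then take as $x_0$ a nearest point of this set. It follows that the distance from $y$ to $\{U\ge\eta\}$ is bounded independently of $y$ and $U$. Harnack's inequality completes the proof.
\end{proof}

\end{document}
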